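\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\def\p{\partial}
\def\ot{\otimes}
\def\ep{\epsilon}
\def\la{\lambda}
\def\tr{\mathop{\rm tr}}

\begin{document}

\title{\bf Ghost-Free Bimetric Gravity and Discrete Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\it
We solve the torsion free condition on $M\times Z_2$ with independent frames on the two sheets. When the parallel transport between the sheets is a Lorentz transformation, this condition produces the square root of $g_1^{-1}g_2$. For frames without a Kaluza--Klein vector, the curvature action is then exactly a Hassan--Rosen bimetric action coupled to two scalars. It is free of the Boulware--Deser ghost, and its flat vacuum has nine modes, all of positive energy in an explicit range of parameters. Equal frames give back the scalar-tensor action of Chen, Saito and Wu. The action and its constraints extend to any tree of sheets.
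\end{abstract}

\section{Introduction}

A discrete direction is the simplest addition that non-commutative geometry makes to space-time. In gauge theory it turns the Higgs field into a connection \cite{CL}. In gravity the space $M\times Z_2$ has two sheets, so one expects two metrics and a massive graviton \cite{DK}. However, a generic interaction of two metrics carries the Boulware--Deser ghost \cite{BD}. The potentials that avoid it are built from the matrix $\sqrt{g_1^{-1}g_2}$ in a very particular way \cite{dRGT,HR}. One would like to know whether the two-sheeted geometry produces such a potential.

The first models put the same metric on both sheets. Chamseddine, Felder and Fr\"ohlich \cite{CFF}, Sitarz \cite{Si2}, and Chen, Saito and Wu \cite{CSW} found Einstein gravity with a scalar field. A vector field was added in \cite{LVW}, and Brans--Dicke theories were derived in \cite{Ko}. Viet and Wali allowed two vierbeins. Their compatibility condition, together with zero torsion, forces these to be conformally related \cite{VW1}, and they introduced torsion to obtain massive gravitons \cite{VW2}. The spectral action does allow two independent metrics, but Bochniak and Sitarz found that its mass term is not of Fierz--Pauli form \cite{BS}. Twisted geometry gives two tetrads with a single connection, which again differs from the ghost-free theory \cite{dC}. We know of no derivation of ghost-free bimetric gravity from the non-commutative geometry of $M\times Z_2$.

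The closest result comes from another direction. De Rham, Matas and Tolley \cite{dRMT} obtained ghost-free bigravity by fixing the lapse of five dimensional gravity and replacing derivatives of the vielbein by differences. Wood \cite{Wood} kept the lapse and obtained multi-gravity with scalars. Both start from a continuous fifth dimension and choose a rule for discretizing it.

In this paper we work in the exact calculus of \cite{CSW} and drop the assumption that the fields on the two sheets agree. We require the transport between the sheets to be a Lorentz transformation, and find all torsion free connections. They exist for independent metrics. For orthonormal frames without a vector field, the curvature action is
\begin{equation}\label{main}
I=\sum_{i=1,2}\int\!\sqrt{-g_i}\,\Big[R_i-(\p\ln\la_j)^2-\frac{2\ep}{\la_i^2}\,\sigma_2(1-S_i)
+\ep\Big(\frac1{\la_j^2}-\frac1{\la_i^2}\Big)\sigma_1(1-S_i)\Big].
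\end{equation}
Here $j$ is the sheet other than $i$, $S_i=\sqrt{g_i^{-1}g_j}$, the $\sigma_n$ are the elementary symmetric polynomials, and $\ep=\pm1$ is the signature of the discrete direction. No Fierz--Pauli tuning is imposed. We show that this theory has no Boulware--Deser ghost and find its spectrum.

The calculus is recalled in \S2. The torsion free condition is solved in \S3, and the action is computed in \S4. The spectrum is found in \S5 and the nonlinear constraints in \S6. Some remarks are collected in \S7.

\section{Differential calculus on $M\times Z_2$}

We use the calculus of \cite{Si1,CSW}. A field is a pair of fields on $M$, one for each sheet, and a prime exchanges the two. There is one extra one-form $\chi$, with $\chi\chi\neq0$. For a $p$-form $\rho$ on $M$,
\begin{equation}\label{calc}
\chi\rho=(-1)^p\rho'\chi,\qquad d\rho=d_M\rho+(-1)^p(\rho-\rho')\chi,\qquad d\chi=-2\chi\chi .
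\end{equation}
Equivalently, $d$ is $d_M$ minus the graded commutator with $\chi$.

The action needs a scalar product on tensor products of one-forms. These fall into four sectors, spanned by $dx\ot dx$, $dx\ot\chi$, $\chi\ot dx$ and $\chi\ot\chi$, which we take to be orthogonal. Two-forms are represented by
\begin{equation}\label{lift}
dx^\mu dx^\nu\mapsto dx^\mu\ot dx^\nu-dx^\nu\ot dx^\mu,\quad
dx^\mu\chi\mapsto dx^\mu\ot\chi-\chi\ot dx^\mu,\quad
\chi\chi\mapsto\chi\ot\chi .
\end{equation}
Each sheet has its own metric $g_i$, of signature $(-+++)$. We contract and integrate a space-time factor with the metric of the sheet on which it lies, and then sum over the sheets. By (\ref{calc}), a factor standing to the right of $\chi$ lies on the other sheet. Thus
\begin{equation}\label{prod}
(\chi\ot\rho,\chi\ot\tilde\rho)=\sum_i\int\!\sqrt{-g_j}\;\langle\chi,\chi\rangle_i\;g_j^{\mu\nu}\rho_{j\mu}\tilde\rho_{j\nu},\qquad j\neq i .
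\end{equation}
For $g_1=g_2$ this is the product used in \cite{CSW}, up to an overall constant. Surface terms on $M$ are dropped throughout.

\section{Connection and torsion free condition}

The frame indices are $A=(a,5)$, with metric $\eta_{AB}={\rm diag}(\eta_{ab},\ep)$. We take the frame in the general form of \cite{VW1},
\begin{equation}\label{frame}
E^a=e^a_\mu dx^\mu,\qquad E^5=\alpha+\la\chi .
\end{equation}
Here $e$ is a vierbein with metric $g$, $\alpha$ is a one-form on $M$, and $\la$ is nowhere zero. All three may differ between the sheets. We write $E=\theta+\la n\chi$, with columns $\theta=(e^a,\alpha)$ and $n=(0,1)$.

A connection is a matrix of one-forms
\begin{equation}
\Omega=\omega+(1-U)\chi ,
\end{equation}
where $\omega$ is a one-form on $M$. For a column $X$ of functions, the $\chi$ component of $dX+\Omega X$ is $X-UX'$. So $U$ is the parallel transport from the other sheet. As in \cite{CSW} we require $\omega_{AB}=-\omega_{BA}$, and write
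\begin{equation}
\omega^a{}_b=\varpi^a{}_b,\quad \omega^a{}_5=K^a,\quad\omega^5{}_b=-\ep K_b,\qquad
U^a{}_b=\Lambda^a{}_b,\quad U^5{}_b=b_b .
\end{equation}
We call the connection {\it admissible} if $\Lambda$ is a Lorentz matrix. We call it {\it metric} if the whole of $U$ preserves $\eta_{AB}$. Isometric transport is the notion of compatibility used on discrete spaces by Dimakis and M\"uller-Hoissen \cite{DM}. It differs from the linear condition $\Omega^\dagger=-\Omega$ of \cite{VW1}.

From (\ref{calc}), the torsion $T=dE+\Omega E$ is
\begin{equation}\label{T}
T=(d_M\theta+\omega\theta)+(n\,d_M\la+\la\omega n-\theta+U\theta')\chi-(\la n+\la'Un)\chi\chi .
\end{equation}
We set its three parts to zero, beginning with the last. It gives
\begin{equation}\label{t1}
U^a{}_5=0,\qquad U^5{}_5=-u,\qquad u\equiv\la/\la' .
\end{equation}
The second part then gives
\begin{equation}\label{t2}
\la K^a=e^a-\Lambda^a{}_b\,e'^b,\qquad b_c\,e'^c=\alpha+u\alpha'-d_M\la ,
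\end{equation}
and the first gives
\begin{equation}\label{t3}
d_Me^a+\varpi^a{}_b\wedge e^b=-K^a\wedge\alpha,\qquad d_M\alpha=\ep K_b\wedge e^b .
\end{equation}
Once $\Lambda$ is known, (\ref{t2}) fixes $K$ and $b$. The first equation of (\ref{t3}) then fixes $\varpi$, because a Lorentz connection is determined by its torsion. Only the second equation of (\ref{t3}) remains. For $\alpha=0$ it says that $K$ is symmetric, and it does not require $K$ to vanish.

Define the matrix $Y=e^{-1}\Lambda e'$ and its adjoint $Y^\dagger=g^{-1}Y^Tg$. Put $f_{\mu\nu}=\p_\mu\alpha_\nu-\p_\nu\alpha_\mu$. By (\ref{t2}),
\begin{equation}\label{sym}
\la K_b\wedge e^b=e^b\wedge(\Lambda e')_b=(gY)_{\mu\nu}\,dx^\mu\wedge dx^\nu .
\end{equation}
Also, $\Lambda$ is a Lorentz matrix exactly when $Y^TgY=g'$. The remaining conditions are therefore
\begin{equation}\label{ric}
Y-Y^\dagger=\ep\la\,g^{-1}f,\qquad Y^\dagger Y=g^{-1}g' .
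\end{equation}

For $f=0$ they say that $Y$ is a self-adjoint square root of $g^{-1}g'$. Suppose $g^{-1}g'$ has no eigenvalue in $(-\infty,0]$. Then it has exactly one square root $S$ with spectrum in the right half-plane, the principal root. This root is real, smooth in the fields, and at each point a polynomial in $g^{-1}g'$. Hence it is self-adjoint.

For $f\ne0$ write $Y=\Sigma+\Phi$, with $\Phi=\frac12\ep\la g^{-1}f$ and $\Sigma^\dagger=\Sigma$. Then (\ref{ric}) becomes the equation $(\Sigma-\Phi)(\Sigma+\Phi)=g^{-1}g'$ between self-adjoint matrices. Its derivative in $\Sigma$ at $(S,0)$ is $X\mapsto SX+XS$, which is invertible since no two eigenvalues of $S$ add to zero. By the implicit function theorem, the solution $S$ continues uniquely to small $\la f$.

Finally, by (\ref{t1}) the matrix $U$ preserves $\eta_{AB}$ exactly when $\Lambda$ is Lorentz, $u^2=1$ and $b=0$. We have proved the following.

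\begin{theorem}
The admissible torsion free connections correspond one to one to the real solutions $Y$ of (\ref{ric}) on the two sheets, through $\Lambda=eYe'^{-1}$ and (\ref{t1})--(\ref{t3}). If $g^{-1}g'$ has no eigenvalue in $(-\infty,0]$ and $\la f$ is small, there is a unique solution near the principal root $S$, and it equals $S$ when $f=0$. The connection is metric if and only if
\begin{equation}\label{LC}
\la'=\pm\la,\qquad \alpha\pm\alpha'=d_M\la ,
\end{equation}
with the same sign in both equations.
\end{theorem}

Condition (\ref{LC}) does not involve the metrics. So any two metrics with a principal root admit a metric, torsion free connection. For example, one may take $\la'=\la$ arbitrary and $\alpha=\alpha'=\frac12d_M\la$. The restriction to conformally related vierbeins found in \cite{VW1} does not arise for isometric transport.

\section{Curvature and gravity action}

From now on we set $\alpha=0$, as in \cite{CSW}, and take $Y=S$. Then $\varpi$ is the Levi-Civita connection of $g$. Since $S'=S^{-1}$, we have
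\begin{equation}\label{sol}
e^{-1}K=\frac{1-S}{\la},\qquad b_c=-e'^{\,\mu}_c\,\p_\mu\la,\qquad\Lambda'=\Lambda^{-1},\qquad \Lambda K'=-uK .
\end{equation}
By (\ref{calc}), the curvature $F=d\Omega+\Omega\Omega$ is
\begin{equation}
F=(d_M\omega+\omega\omega)-G\chi+(UU'-1)\chi\chi,\qquad G=d_MU+\omega U-U\omega' .
\end{equation}
The action of \cite{CSW} is the product $(F^A{}_B,\,E_A\ot E^B)$. Each $E_A\ot E^B$ lies in a single sector, so only four blocks contribute. Using (\ref{t1}) and (\ref{sol}), they are
\begin{align}
(d_M\omega+\omega\omega)^a{}_b&=R^a{}_b(\varpi)-\ep K^a\wedge K_b,\label{c1}\\
G^a{}_5&=-uK^a-(\Lambda K')^a=0,\\
G^5{}_b&=D'b_b-\ep K_a\Lambda^a{}_b-\ep uK'_b=D'b_b+\ep(u^{-1}-u)K'_b,\label{c3}\\
(UU'-1)^5{}_5&=uu'-1=0 .
\end{align}
Here $D'b_b=d_Mb_b-b_c\varpi'^c{}_b$ is the covariant derivative on the other sheet.

The length of $\chi$ enters only through $w=\ep\la\langle\chi,\chi\rangle$. We allow $w$ to be any function of $\la$, and write $w_\la=dw/d\la$. The normalization of \cite{CSW} is $w=\eta\la$, with $\eta$ a real constant. An orthonormal frame, $\langle E^5,E^5\rangle=\ep$, has $w=1/\la$.

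Pairing (\ref{c1}) with $e_a\ot e^b$ gives
\begin{equation}\label{first}
\int\!\sqrt{-g}\,\big[R-2\ep\la^{-2}\sigma_2(1-S)\big].
\end{equation}
By (\ref{lift}), the form $-G^5{}_b\chi$ has the component $G^5{}_{b\mu}\,\chi\ot dx^\mu$. Its pairing with $\ep\la\chi\ot e^b$ is taken on the other sheet, by (\ref{prod}). It gives
\begin{equation}\label{second}
\int\!\sqrt{-g'}\;w(\la)\Big[-\Box'\la+\ep\,\frac{\la'^2-\la^2}{\la\la'^2}\,\sigma_1(1-S')\Big].
\end{equation}
The first term here integrates by parts to $w_\la g'^{\mu\nu}\p_\mu\la\p_\nu\la$. So each $\la$ propagates on the sheet at the far end of its link.

We also allow the term $\ep\zeta\sum_i\int\sqrt{-g_i}\,\la_i^{-1}\tr(e_i^{-1}K_i)$, with $\zeta$ constant. The pure curvature action has $\zeta=0$. For $\ep=1$, the value $\zeta=4$ corresponds to the Gibbons--Hawking term of a slab whose width is shared equally by the two sheets.

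We add this term to (\ref{first}) and (\ref{second}), summed over both sheets. With $S=S_1$, we use
\[
\sigma_1(1-S)=4-\sigma_1(S),\qquad \sigma_2(1-S)=6-3\sigma_1(S)+\sigma_2(S),
\]
and $\sqrt{-g_2}\,\sigma_n(S^{-1})=\sqrt{-g_1}\,\sigma_{4-n}(S)$. The result is as follows.

\begin{theorem}
For $\alpha=0$ and the principal root, the action is exactly
\begin{equation}\label{act}
I=\sum_{i=1,2}\int\!\sqrt{-g_i}\,\big[R_i+w_\la(\la_j)\,g_i^{\mu\nu}\p_\mu\la_j\p_\nu\la_j\big]-\int V,\qquad
V=\sqrt{-g_1}\sum_{n=0}^4\beta_n\sigma_n(S).
\end{equation}
The potential is of Hassan--Rosen form, with
\begin{gather*}
\ep\beta_0=\frac{12}{\la_1^2}-4\kappa_1,\qquad \ep\beta_1=\kappa_1-\frac6{\la_1^2},\qquad \ep\beta_2=\frac2{\la_1^2}+\frac2{\la_2^2},\\
\ep\beta_3=\kappa_2-\frac6{\la_2^2},\qquad \ep\beta_4=\frac{12}{\la_2^2}-4\kappa_2,\qquad
\kappa_i=w(\la_j)\frac{\la_i^2-\la_j^2}{\la_i^2\la_j}+\frac{\zeta}{\la_i^2}.
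\end{gather*}
\end{theorem}

For $w=1/\la$ and $\zeta=0$ this is (\ref{main}). Expanding the potential in $k=1-S$ gives
\begin{equation}\label{exp}
V=\ep\sqrt{-g_1}\,\big[-(\kappa_1-\kappa_2)\sigma_1(k)+2(\la_1^{-2}+\la_2^{-2}-\kappa_2)\sigma_2(k)+O(k^3)\big].
\end{equation}
Two special cases deserve mention.

\begin{enumerate}
\item {\it Equal frames.} By (\ref{exp}), $V$ and its first derivatives vanish when $g_1=g_2$ and $\la_1=\la_2$. For $w=\eta\la$ the Lagrangian becomes $R+\eta(\p\la)^2$, the result of \cite{CSW}. Every solution of that theory solves the equations of (\ref{act}).
\item {\it Metric connection.} By (\ref{LC}), $|\la_1|=|\la_2|=\ell$ is a constant, which we regard as a parameter. The term (\ref{second}) vanishes. For $\zeta=0$ we obtain pure Hassan--Rosen gravity with $\beta_n=2\ep\ell^{-2}(6,-3,2,-3,6)$. This has the same form as the two-site action of \cite{dRMT}.
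\end{enumerate}

The computation extends to sheets labelled by the vertices of a finite tree. Give each edge its own copy of the calculus, with forms $\chi_{ij}$ and $\chi_{ji}$, and let products of forms from different edges vanish. The frame at $i$ consists of $e_i$ and the forms $\la_{ij}\chi_{ij}$. We restrict to connections in which $\omega_i$ does not mix the directions of different edges, and $U_{ij}$ acts only on the Lorentz directions and that of its own edge.

Then (\ref{t1})--(\ref{t3}) hold edge by edge, and (\ref{c1}) acquires one term $-\ep K^a\wedge K_b$ for each edge at the vertex. The other three blocks are unchanged. So the action has one Einstein term for each vertex, and the two scalars and the potential of (\ref{act}) for each edge.

\section{Mass spectrum}

By (\ref{exp}), the configuration $g_1=g_2=\eta_{\mu\nu}$, $\la_1=\la_2=\ell$ is a solution for every $\ell>0$. We put
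\[
(g_{1,2})_{\mu\nu}=\eta_{\mu\nu}+H_{\mu\nu}\pm h_{\mu\nu},\qquad\la_{1,2}=\ell+\phi\pm\psi ,
\]
and assume $\zeta\neq2$. To first order, $k=h$ and $\kappa_1-\kappa_2=4(2\ell w-\zeta)\psi/\ell^3$. Half of the quadratic Lagrangian is therefore
\begin{equation}\label{L2}
L_0(H)+L_0(h)+\tfrac12m^2\sigma_2(h)+m^2c\,\psi\tr h+w_\la\big[(\p\phi)^2+(\p\psi)^2\big],
\end{equation}
where $w$ and $w_\la$ are evaluated at $\ell$, and
\begin{equation}\label{mc}
m^2=\frac{2\ep(\zeta-2)}{\ell^2},\qquad c=\frac{2\ell w-\zeta}{(\zeta-2)\ell}.
\end{equation}
Here $L_0(h)=-\frac12h^{\mu\nu}{\cal G}_{\mu\nu}(h)$, with ${\cal G}$ the linearized Einstein tensor. The second and third terms of (\ref{L2}) form the Fierz--Pauli Lagrangian of mass $m$.

The equation for $h$ is
\[
{\cal G}_{\mu\nu}(h)+\tfrac12m^2(h_{\mu\nu}-\eta_{\mu\nu}\tr h)=m^2c\,\psi\,\eta_{\mu\nu}.
\]
We have ${\cal G}_{\mu\nu}(\psi\eta)=\eta_{\mu\nu}\Box\psi-\p_\mu\p_\nu\psi$ and ${\cal G}_{\mu\nu}(\p\p\psi)=0$. So one solution is
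\[
h^{(0)}_{\mu\nu}=-\frac{2c}{3}\Big(\eta_{\mu\nu}+\frac{2}{m^2}\p_\mu\p_\nu\Big)\psi .
\]
The local, invertible change of variables $h=\hat h+h^{(0)}$ removes the mixing. It leaves the Fierz--Pauli Lagrangian for $\hat h$ and adds $\frac12m^2c\,\psi\tr h^{(0)}$. The Lagrangian of $\psi$ becomes
\[
\big(w_\la+\tfrac23c^2\big)(\p\psi)^2-\tfrac43m^2c^2\psi^2 .
\]
All fields are now decoupled, and we can read off the spectrum.

\begin{theorem}
Suppose that
\begin{equation}\label{ok}
\ep(\zeta-2)>0,\qquad 3w_\la+2c^2<0 .
\end{equation}
Then the flat vacuum has exactly nine modes, with no ghost and no tachyon. They form a massless graviton, a graviton of mass $m$, a massless scalar, and a scalar of squared mass $\mu^2=4m^2c^2/|3w_\la+2c^2|$.
\end{theorem}

For orthonormal frames, $c=-1/\ell$ for every $\zeta$, and $3w_\la+2c^2=-1/\ell^2$. The second condition in (\ref{ok}) then holds automatically, and
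\begin{equation}
\mu=2m .
\end{equation}
The first condition holds for the pure curvature action with $\ep=-1$, and for $\ep=1$ with $\zeta=4$. Both give $m=2/\ell$. For $\ep=1$ and $\zeta=0$ the graviton is tachyonic. In the normalization $w=\eta\la$, with $\zeta=0$, the conditions read $\ep=-1$ and $-\frac32<\eta\ell^2<0$.

\section{Constraints of the nonlinear theory}

It remains to show that the interactions bring in no further mode. With the scalars frozen this is known \cite{HR,HR2,HiR}, and scalar-dependent masses were treated for a fixed reference metric in \cite{HPZ}. We give a direct proof for our action on a tree with $n$ vertices. The first step follows Hinterbichler and Rosen \cite{HiR}. The second uses the covariance identities of the potential, as in \cite{ST}. We assume $\zeta\neq2$ and $w_\la\neq0$, and work near a flat vacuum with $\la_{ij}=\la_{ji}$ constant.

Let $N_i$, $s_i^k$, $q_{i,kl}$ and $\pi_i^{kl}$ be the lapse, shift, spatial metric and momentum of sheet $i$. Each scalar has its kinetic term on one sheet only. So the Hamiltonian density is
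\begin{equation}\label{ham}
\sum_i\big(N_i{\cal H}_i+s_i^kP_{ik}\big)+V ,
\end{equation}
where $V$ is now the sum of the edge potentials. The ${\cal H}_i$ and $P_i$ are the constraints of Einstein gravity with minimally coupled scalars. Those of different sheets commute. On each sheet the smeared constraints satisfy
\begin{equation}\label{dirac}
\begin{gathered}
\{{\cal H}[N],{\cal H}[L]\}=P\big[q^{kl}(N\p_lL-L\p_lN)\big],\\
\{P[s],{\cal H}[L]\}={\cal H}[s^k\p_kL],\qquad\{P[s],P[\tilde s]\}=P\big[[s,\tilde s]\big].
\end{gathered}
\end{equation}

{\it Primary constraints.} Consider one edge, with ends 1 and 2. By covariance its potential depends on the shifts only through $s=s_1-s_2$, so we may set $s_2=0$. Use triangular frames, with time component $N\,dt$ and spatial components proportional to $dx^k+s^kdt$. For any Lorentz matrix $\Lambda$, define
\[
V(\Lambda)=\det e_1\sum_r\beta_r\,\sigma_r(e_1^{-1}\Lambda e_2).
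\]
This is a sum of wedge products of four one-forms. It is therefore linear in their time components:
\[
V(\Lambda)=N_1X_1(\Lambda)+N_2X_2(\Lambda)-s^kp_k(\Lambda).
\]

The actual potential is obtained at the $\Lambda$ of Theorem 1, for which (\ref{sym}) vanishes. There $\Lambda e_2e_1^{-1}$ is symmetric, and $V(\Lambda)$ is stationary. Indeed, its variation is the trace of an antisymmetric generator times a polynomial in that symmetric matrix. Hence $\p V/\p s^k=-p_k(\Lambda)$.

The three spatial components of (\ref{sym}) contain neither lapses nor shifts. Their vanishing fixes the rotation in $\Lambda$ in terms of the boost, and so defines a three dimensional manifold $\cal N$ of Lorentz matrices. The other three components determine $s$ from $\Lambda\in\cal N$ and the lapses. Thus, at fixed lapses, $s$ is a coordinate on $\cal N$. By (\ref{exp}), $\p^2V/\p s^k\p s^l=-\frac12m^2\delta_{kl}$ at the vacuum. So $p:{\cal N}\to\mathbb R^3$ is locally invertible.

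Now choose a root $0$ of the tree. The shift $s_0$ and the differences $s$ along the edges are independent variables. The first multiplies ${\cal R}=\sum_iP_i$. The difference along an edge multiplies the total momentum $P_e$ of the part of the tree that this edge cuts off from the root. Its equation is $P_e=p(\Lambda)$, which fixes $\Lambda\in\cal N$ independently of the lapses. After all the differences are eliminated, (\ref{ham}) becomes
\begin{equation}
s_0^k{\cal R}_k+\sum_iN_iC_i,\qquad C_i={\cal H}_i+W_i .
\end{equation}
Here $W_i$ is the sum of the functions $X$ belonging to $i$. It is an algebraic function of the $P$'s, the spatial metrics and the scalars. So $\cal R$ and all the $C_i$ are constraints.

{\it Secondary constraints.} The constraint $\cal R$ generates spatial diffeomorphisms and is first class, so we set $s_0=0$. Write $W(N)=\sum_iN_iW_i$, and let $s_i(N)$ be the solved shifts. Since $W(N)$ is the stationary value of $\sum_is_i^kP_{ik}+V$,
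\begin{equation}\label{env}
s_i(N)=\frac{\p W(N)}{\p P_i},\qquad W_i=\frac{\p V}{\p N_i},\qquad
\frac{\p W(N)}{\p q_i}=\frac{\p V}{\p q_i},\qquad P_i\approx-\frac{\p V}{\p s_i}.
\end{equation}
In particular $s_i(N)$ is linear in the lapses. The sign $\approx$ means equality on the constraint surface.

Put $C[N]=\int\sum_iN_iC_i$. From (\ref{dirac}) and (\ref{env}),
\begin{equation}\label{br}
\{C[N],C[L]\}=\int\big[B^k(N,\p_kL)-B^k(L,\p_kN)+Z(N,L)\big],
\end{equation}
where $Z$ is antisymmetric and contains no derivatives of $N$ or $L$, and
\begin{equation}\label{B}
B^k(N,L)=\sum_i\Big[N_iL_i\,q_i^{kl}P_{il}+s_i^k(N)L_i{\cal H}_i+s_i^k(N)s_i^l(L)P_{il}
+2\frac{\p W(N)}{\p q_{i,kl}}s_{il}(L)\Big].
\end{equation}
The first three terms come from the three brackets in (\ref{dirac}). The fourth comes from the Lie derivative of $q_i$ along $s_i(L)$. All other contributions go into $Z$, including those in which $W$ is differentiated with respect to a scalar.

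The density $V$ is invariant under the infinitesimal tilt $t\to t+\tau_kx^k$. This acts on each sheet by
\[
\delta N=-Ns^k\tau_k,\qquad\delta s^l=-(N^2q^{kl}+s^ks^l)\tau_k,\qquad\delta q_{kl}=s_k\tau_l+s_l\tau_k .
\]
With (\ref{env}), the identity $\delta V=0$ reads
\[
\sum_i\Big[-N_is_i^kW_i+(N_i^2q_i^{kl}+s_i^ks_i^l)P_{il}+2\frac{\p W(N)}{\p q_{i,kl}}s_{il}\Big]\approx0 .
\]
Comparing with (\ref{B}), we find
\[
B^k(N,N)\approx\sum_iN_i\,s_i^k(N)\,C_i\approx0 .
\]
This holds for an open set of lapses, so the bilinear form $B^k$ is antisymmetric on the constraint surface. The first two terms of (\ref{br}) then combine into $\p_k[B^k(N,L)]-(\p_kB^k)(N,L)$. Hence
\begin{equation}
\{C[N],C[L]\}\approx\int\sum_{i,j}N_iL_jC_{ij},\qquad C_{ij}=-C_{ji},
\end{equation}
with $C_{ij}$ local functions on phase space.

If $i$ and $j$ are not adjacent, choose a vertex between them. Using ${\cal R}\approx0$, express each $P_e$ through the side of its edge that does not contain this vertex. Then $C_i$ and $C_j$ depend on the canonical variables of two different branches, and on the coordinates, but not the momenta, of the chosen vertex. They commute, so $C_{ij}\approx0$.

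The $C_i$ are preserved in time when $\sum_jC_{ij}N_j=0$. At a leaf this sum has a single term, which must vanish. Removing leaves one by one, we obtain a secondary constraint $C_{ij}=0$ for each of the $n-1$ edges.

These constraints are new. At linear order about the vacuum, the $C_i$ contain no momenta, and $\cal R$ contains only $\sum_i\pi_i$. The part of $C_{ij}$ without spatial derivatives comes from $\{W_i,{\cal H}_j\}+\{{\cal H}_i,W_j\}$. By (\ref{exp}) and (\ref{env}), $\p W_i/\p q_{j,kl}=\frac12m^2\delta^{kl}$ for adjacent vertices. So this part is
\[
\tfrac12m^2(\tr\pi_i-\tr\pi_j)+\text{terms in the scalar momenta}.
\]
On a tree these $n-1$ expressions are independent of each other and of the primary constraints.

The phase space has $12n+4(n-1)$ dimensions per point. We have found $3+n+(n-1)$ constraints, and four of them are first class by general covariance. At most $14n-10$ dimensions remain.

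\begin{theorem}
Let $\zeta\ne2$ and $w_\la\neq0$. Near the flat vacuum, the full nonlinear theory on a tree with $n$ vertices has one primary and one secondary constraint for each massive graviton. It has at most
\[
7n-5=2+5(n-1)+2(n-1)
\]
degrees of freedom, and so no Boulware--Deser mode. On $M\times Z_2$ this number is nine, the number of modes in Theorem 3.
\end{theorem}

\section{Conclusions and Remarks}

The scalar-tensor action of \cite{CSW} is the sheet-symmetric part of a ghost-free bimetric theory. The square root of the two metrics arises from the torsion free condition. The antisymmetric structure of the potential arises from the term $K\wedge K$ in the curvature. The graviton mass is set by the distance between the sheets, and for orthonormal frames the heavy scalar has twice that mass.

It matters that $\la_1$ and $\la_2$ are left independent along with the metrics. If one imposed $\la_1=\la_2$ while keeping $g_1\neq g_2$, a single scalar would have kinetic terms on both sheets. Such a coupling is known to bring back the ghost \cite{YDT}.

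Two choices enter the construction. One is that the transport between the sheets is a Lorentz transformation. The other is the rule (\ref{prod}) for integrating the mixed curvature. The second has no effect for a metric connection with $\alpha=0$, since (\ref{second}) then vanishes.

Theorem 1 includes the Kaluza--Klein vectors, but we have computed the action only without them. For more than two sheets we have counted the degrees of freedom without examining the signs of the scalar kinetic terms. The stability of curved backgrounds also remains to be studied.

\begin{thebibliography}{99}
\bibitem{CL} A. Connes and J. Lott, Nucl. Phys. B (Proc. Suppl.) {\bf 18} (1991) 29.
\bibitem{DK} T. Damour and I. I. Kogan, hep-th/0206042.
\bibitem{BD} D. G. Boulware and S. Deser, Phys. Rev. D {\bf 6} (1972) 3368.
\bibitem{dRGT} C. de Rham, G. Gabadadze and A. J. Tolley, Phys. Rev. Lett. {\bf 106} (2011) 231101.
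\bibitem{HR} S. F. Hassan and R. A. Rosen, arXiv:1109.3515.
\bibitem{CFF} A. H. Chamseddine, G. Felder and J. Fr\"ohlich, Commun. Math. Phys. {\bf 155} (1993) 205.
\bibitem{Si2} A. Sitarz, Class. Quantum Grav. {\bf 11} (1994) 2127.
\bibitem{CSW} B. Chen, T. Saito and K. Wu, {\it Gravity and Discrete Symmetry}, hep-th/9405022.
\bibitem{LVW} G. Landi, N. A. Viet and K. C. Wali, Phys. Lett. B {\bf 326} (1994) 45.
\bibitem{Ko} A. Kokado et al., hep-th/9608168; hep-th/9705195.
\bibitem{VW1} N. A. Viet and K. C. Wali, hep-th/9412220.
\bibitem{VW2} N. A. Viet and K. C. Wali, hep-th/9508032; hep-th/0212062.
\bibitem{BS} A. Bochniak and A. Sitarz, arXiv:2201.03839.
\bibitem{dC} M. de Cesare, M. Sakellariadou and A. Soler Oficial, arXiv:2512.15234.
\bibitem{dRMT} C. de Rham, A. Matas and A. J. Tolley, arXiv:1308.4136.
\bibitem{Wood} K. Wood, arXiv:2501.16442.
\bibitem{Si1} A. Sitarz, J. Geom. Phys. {\bf 15} (1995) 123.
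\bibitem{DM} A. Dimakis and F. M\"uller-Hoissen, gr-qc/9808023; math-ph/0212054.
\bibitem{HR2} S. F. Hassan and R. A. Rosen, arXiv:1111.2070; S. F. Hassan and A. Lundkvist, arXiv:1802.07267.
\bibitem{HiR} K. Hinterbichler and R. A. Rosen, arXiv:1203.5783.
\bibitem{HPZ} Q.-G. Huang, Y.-S. Piao and S.-Y. Zhou, arXiv:1206.5678.
\bibitem{ST} V. O. Soloviev and M. V. Tchichikina, arXiv:1211.6530; arXiv:1302.5096.
\bibitem{YDT} Y. Yamashita, A. De Felice and T. Tanaka, arXiv:1408.0487.
\end{thebibliography}

\end{document}
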